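# A short self-contained proof that preserved extreme points of Lipschitz-free balls are denting

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Lirola, Petitjean, Procházka and Rueda Zoca proved that every preserved extreme point of the unit ball of a Lipschitz-free space is a denting point. Their proof starts from Weaver's theorem that such points are molecules. We give a one-page proof that needs only the Hahn–Banach, Banach–Alaoglu and Milman theorems, and that yields Weaver's theorem as a by-product. The key observation is elementary: every nonzero element of a free space is strictly positive on some nonnegative Lipschitz function of arbitrarily small support.

## 1. Introduction

Let $(M,d)$ be a metric space with base point $0$ and, to avoid trivialities, at least two points. Let $\mathrm{Lip}_0(M)$ be the space of real Lipschitz functions vanishing at $0$, normed by the Lipschitz constant $\operatorname{Lip}(f)$. The *Lipschitz-free space* $\mathcal F(M)$ is the closed linear span of the evaluations $\delta(x)$ in $\mathrm{Lip}_0(M)^*$. The map $\delta$ is an isometry, and $\mathcal F(M)^*=\mathrm{Lip}_0(M)$.

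Write $B$ and $B^{**}$ for the closed unit balls of $\mathcal F(M)$ and its bidual. Write $V$ for the set of *molecules*
$$
m_{uv}=\frac{\delta(u)-\delta(v)}{d(u,v)}\qquad(u\ne v).
$$
A point of $B$ is a *preserved extreme point* if it is an extreme point of $B^{**}$. It is a *denting point* if it lies in slices $\{\nu\in B:\langle f,\nu\rangle>t\}$ of arbitrarily small diameter.

**Theorem A** (García-Lirola, Petitjean, Procházka and Rueda Zoca [8, Theorem 2.4]). *For every metric space $M$, every preserved extreme point of $B$ is a denting point.*

### Previous proofs

The proof in [8] has four ingredients.

1. Weaver's theorem that, for complete $M$, preserved extreme points are molecules [12, Corollary 3.44]. Its proof analyses functionals arising from the Stone–Čech compactification of $\{(u,v)\in M^2:u\ne v\}$. The derivation of this theorem included in [8] also quotes that analysis.
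2. The fact that the slices containing a preserved extreme point form a base of its weak neighbourhoods in $B$.
3. The fact that a net of molecules converging weakly *to a molecule* converges in norm.
4. A variant of the Asplund–Bourgain–Namioka superlemma, which relies on the proof of [7, Theorem 3.4.1].

A second proof in [8] goes through the metric characterisation of preserved extreme molecules, due to Aliaga and Guirao [3]. It also needs Weaver's theorem.

Later work offers other ways to reach molecules, but through deeper results. The theory of supports [4, 5] rests on the structure of ideals in Lipschitz algebras. Aliaga, Pernecká and Smith [6] proved the stronger theorem that, for complete $M$, all extreme points are molecules. They use a Choquet theory developed for free spaces. I know of no earlier proof of Theorem A that avoids all of these tools.

### What is new

The theorems in this note are known, and the contribution is the proof. Section 2 proves Theorem A in full generality without assuming any of ingredients 1–4. It uses no compactification of $M$ or $M^2$, no representing measures, no theory of supports and no extension theorem.

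The new step is the direct proof of Lemma 1. An unsigned version of that lemma follows from the theory of supports [5, Proposition 2.7]. We obtain the signed version in a few lines, by choosing a minimal finite set. The sign shows at once that the endpoints of molecules with a nonzero weak limit form Cauchy nets, without any prior knowledge of the limit.

Two ideas are borrowed. Testing molecules against bump functions appears in [8, Lemma 2.2], where the limit is already known to be a molecule. The set $C$ in the final step is a simplified form of a set used in the superlemma.

Section 3 is not needed for Theorem A. It recovers Weaver's theorem and gives a short proof of the metric characterisation.

### Conventions and standard facts

For any Lipschitz function $f$, put $\langle f,\mu\rangle=\mu(f-f(0))$. Thus additive constants do not affect the pairing, and $\langle f,m_{uv}\rangle=(f(u)-f(v))/d(u,v)$. Write $f^+=\max(f,0)$. We use three standard facts.

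* **(F1)** $B=\overline{\operatorname{co}}\,V$. This follows from Hahn–Banach, since $\sup_{m\in V}\langle f,m\rangle=\operatorname{Lip}(f)$.
* **(F2)** If a net $f_i$ converges pointwise to $f$ and $\sup_i\operatorname{Lip}(f_i)<\infty$, then $\langle f_i,\mu\rangle\to\langle f,\mu\rangle$ for every $\mu\in\mathcal F(M)$. This is clear for $\mu\in\operatorname{span}\delta(M)$, and follows in general by density.
* **(F3)** *Milman's theorem* [11, Theorem 3.25]. If $W$ is a bounded subset of a dual Banach space, then every extreme point of $\overline{\operatorname{co}}^{w^*}W$ lies in $\overline W^{w^*}$.

## 2. Proof of Theorem A

**Lemma 1.** *Let $0\ne\mu\in\mathcal F(M)$ and $r>0$. There is a Lipschitz function $b\ge0$ that vanishes outside some ball of radius $r$ and satisfies $\langle b,\mu\rangle>0$.*

*Proof.* Choose a Lipschitz function $g$ with $\langle g,\mu\rangle>0$. By (F2) we may truncate $g$, and so assume that it is bounded. After adding a constant and multiplying by a positive number, we have $0\le g\le r$. For finite $A\subset M$ put
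$$
g_A=\bigl(g-d(\cdot,A)\bigr)^+,\qquad g_\varnothing=0 .
$$
Then $g_A=g$ on $A$, and $\operatorname{Lip}(g_A)\le\operatorname{Lip}(g)+1$. So (F2), applied along the finite sets ordered by inclusion, gives an $A$ with $\langle g_A,\mu\rangle>0$.

Take such an $A$ of least cardinality, pick $a\in A$, and put $b=g_A-g_{A\setminus\{a\}}$. Minimality gives $\langle b,\mu\rangle>0$. Since $g_A=\max(g_{A\setminus\{a\}},g_{\{a\}})$, we have
$$
0\le b\le g_{\{a\}}\le\bigl(r-d(\cdot,a)\bigr)^+ .\qquad\square
$$

**Lemma 2.** *Let $M$ be complete. If a net of molecules $m_{u_iv_i}$ converges weakly to a nonzero $\mu\in\mathcal F(M)$, then it converges in norm, and $\mu$ is a molecule.*

*Proof.* Given $r>0$, take $b$ from Lemma 1. Eventually $\langle b,m_{u_iv_i}\rangle>0$, so that $b(u_i)>b(v_i)\ge0$. Hence $u_i$ eventually stays in one ball of radius $r$. Thus $(u_i)$ is a Cauchy net, and it has a limit $x$. Since $m_{v_iu_i}\to-\mu$ weakly, $(v_i)$ likewise has a limit $y$.

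Suppose $x=y$, and let $f$ be any Lipschitz function, normalised so that $f(x)=0$. For each $n$, the function $(f-1/n)^+$ vanishes near $x$. It therefore eventually vanishes at both $u_i$ and $v_i$, and so it annihilates $\mu$. By (F2), $\langle f^+,\mu\rangle=0$. The same holds for $(-f)^+$, so $\langle f,\mu\rangle=0$. This contradicts $\mu\ne0$.

So $x\ne y$. Since $\delta$ is an isometry, $m_{u_iv_i}\to m_{xy}$ in norm, and $\mu=m_{xy}$. $\square$

**Proof of Theorem A.** Completing $M$ does not change $\mathcal F(M)$, so assume that $M$ is complete. Let $\mu\in B$ be an extreme point of $B^{**}$. In particular, $\mu\ne0$. Fix $0<\varepsilon<1$ and put
$$
W=\{m\in V:\|m-\mu\|\ge\varepsilon\},\qquad
K=\overline{\operatorname{co}}^{w^*}W\subset B^{**},\qquad
C=\varepsilon K+(1-\varepsilon)B^{**}.
$$
The set $C$ is convex and weak\* compact.

We claim that $\mu\notin C$. Otherwise, extremality in $B^{**}$ shows that $\mu$ belongs to $K$ and is an extreme point of $K$. By (F3), some net in $W$ converges weakly to $\mu$. By Lemma 2 it converges in norm, contrary to the definition of $W$.

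Hahn–Banach separation in the weak\* topology now gives a slice $S$ of $B$ that contains $\mu$ and misses $C$. Let $\nu=\sum_j\lambda_jm_j\in S$ be a finite convex combination of molecules, and let $\lambda=\sum_{m_j\in W}\lambda_j$. If $\lambda\ge\varepsilon$, then splitting off weight $\varepsilon$ from the terms in $W$ gives $\nu\in\varepsilon\operatorname{co}W+(1-\varepsilon)B\subset C$. Hence $\lambda<\varepsilon$, and
$$
\|\nu-\mu\|\le\sum_j\lambda_j\|m_j-\mu\|\le2\lambda+\varepsilon<3\varepsilon .
$$
Such $\nu$ are dense in $S$, by (F1) and because $S$ is relatively open in $B$. Therefore $\operatorname{diam}S\le6\varepsilon$. $\square$

## 3. Related results

### Weaver's theorem

**Corollary** ([8, Proposition 2.13] and [12, Corollary 3.44]). *If $M$ is complete, then $V\cup\{0\}$ is weakly closed, and every preserved extreme point of $B$ is a molecule.*

*Proof.* The first assertion is contained in Lemma 2. By (F1) and Goldstine's theorem, $B^{**}=\overline{\operatorname{co}}^{w^*}V$. By (F3), a preserved extreme point is therefore a nonzero weak limit of molecules, and Lemma 2 applies. $\square$

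Conversely, the statement of Lemma 2 follows from [8, Lemma 2.2 and Proposition 2.13], the latter of which depends on Weaver's Stone–Čech analysis. For weakly convergent *sequences* with supports of bounded cardinality, see [1, 2]. Localisation near finite sets, of the kind used in Lemma 1, also appears in Kalton's study of weakly null sequences [10, Lemma 4.5].

### The metric characterisation

**Theorem B** ([3] and [8, Theorem 2.6]). *For distinct points $x,y$ of any metric space $M$, the following are equivalent.*

* *(a) $m_{xy}$ is a denting point of $B$.*
* *(b) $m_{xy}$ is a preserved extreme point of $B$.*
* *(c) For every $\varepsilon>0$ there is $\eta>0$ such that every $z\in M$ with $d(z,\{x,y\})\ge\varepsilon$ satisfies*
$$
(1-\eta)\bigl(d(x,z)+d(z,y)\bigr)\ge d(x,y).
$$

The implication (a)$\Rightarrow$(b) is standard, and our proof of (b)$\Rightarrow$(c) is essentially that of [8]. For (c)$\Rightarrow$(a) we follow [8] in using a function of Ivakhno, Kadets and Werner [9]. A truncated distance function and one convexity inequality replace Lemmas 2.7 and 2.8 of [8].

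*Proof.* Rescale so that $d(x,y)=1$. Put $p=d(\cdot,x)$, $q=d(\cdot,y)$ and $s=p+q\ge1$.

**(a)$\Rightarrow$(b).** Suppose $m_{xy}\pm\xi\in B^{**}$, and let $S$ be a slice containing $m_{xy}$. One of the two points $m_{xy}\pm\xi$ satisfies the strict inequality defining $S$. By Goldstine's theorem it lies in $\overline S^{w^*}$, so $\|\xi\|\le\operatorname{diam}S$. Thus (a) forces $\xi=0$.

**(b)$\Rightarrow$(c).** If (c) fails, there are $\varepsilon\in(0,1)$ and points $z_n$ with $p(z_n),q(z_n)\ge\varepsilon$ and $s(z_n)\to1$. We have
$$
m_{xy}=p(z_n)\,m_{xz_n}+q(z_n)\,m_{z_ny}.
$$
Passing to a subnet gives $m_{xy}=\lambda\xi+(1-\lambda)\zeta$. Here $\varepsilon\le\lambda\le1-\varepsilon$, and $\xi,\zeta\in B^{**}$ are weak\* cluster points of $(m_{xz_n})$ and $(m_{z_ny})$ respectively. The function $h=(\varepsilon-q)^+$ vanishes at $x$ and at every $z_n$. Hence $\langle h,\xi\rangle=0$, whereas $\langle h,m_{xy}\rangle=-\varepsilon$. So $\xi\ne m_{xy}$, and (b) fails.

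**(c)$\Rightarrow$(a).** Fix $0<\varepsilon<1/2$, take $\eta$ from (c), and put
$$
f=q/s,\qquad k=\max\bigl(\varepsilon,\min(q,1-\varepsilon)\bigr).
$$
The function $k$ is $1$-Lipschitz. It equals $1-\varepsilon$ on $U_x=\{p<\varepsilon\}$ and $\varepsilon$ on $U_y=\{q<\varepsilon\}$. For $f$ we have
$$
s(u)s(v)\,|f(u)-f(v)|
=\bigl|(q(u)-q(v))\,p(v)+q(v)\,(p(v)-p(u))\bigr|
\le d(u,v)\,s(v).
$$
By symmetry in $u$ and $v$,
$$
|\langle f,m_{uv}\rangle|\le\frac1{\max(s(u),s(v))}\le1. \tag{1}
$$

We claim that every $\nu\in B$ satisfies
$$
\|\nu-m_{xy}\|\le\frac2\eta\bigl(1-\langle f,\nu\rangle\bigr)+2\bigl(1-\langle k,\nu\rangle\bigr)+4\varepsilon. \tag{2}
$$
The left side is convex in $\nu$, the right side is affine, and both are continuous. By (F1) it suffices to treat $\nu=m_{uv}$. The left side is at most $2$, and all three terms on the right are nonnegative. There are three cases.

* If $u$ or $v$ lies outside $U_x\cup U_y$, then (1) and (c) give $\langle f,m_{uv}\rangle\le1-\eta$. So the first term is at least $2$.
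* If $u\in U_x$ and $v\in U_y$, then comparing both molecules with $\delta(u)-\delta(v)$ gives
$$
\|m_{uv}-m_{xy}\|\le|1-d(u,v)|+d(u,x)+d(v,y)\le4\varepsilon .
$$
* Otherwise $k(u)\le k(v)$, so the second term is at least $2$.

This proves (2). Its right side equals $8\varepsilon$ at $\nu=m_{xy}$. The points of $B$ at which it is less than $9\varepsilon$ therefore form a slice that contains $m_{xy}$ and has diameter at most $18\varepsilon$. $\square$
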